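\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\sH}{\mathsf H}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}

\begin{document}

\title{The Capacity Region of the Two-Way Interference Channel: Exact for the Linear Deterministic Model and Within a Constant Gap for the Gaussian Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two pairs of nodes exchange four independent messages over a forward and a backward interference channel, and every node may adapt its input to all that it has received. Feedback is therefore not free: it suffers interference and competes with data. We determine the four-dimensional capacity region of this network for arbitrary values of its eight channel gains. The characterization is exact under the linear deterministic model. Under the Gaussian model it holds to within a universal number of bits. The region is obtained from the two one-way Han--Kobayashi regions by pooling two of their constraints across the directions and adding two new families of bounds. In the achievable scheme, feedback is added over the air to the common messages of the opposite direction, and the resulting dependencies are resolved in reverse order of time. The converse rests on dependence-balance arguments.
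\end{abstract}

\section{Introduction}

Feedback cannot raise the capacity of a memoryless point-to-point channel~\cite{Sha56}, yet it can raise that of the two-user Gaussian interference channel (IC) by an unbounded amount~\cite{SuhTse}. Vahid, Suh and Avestimehr~\cite{VSA} asked whether this gain is worth the resources spent on it. They modeled the feedback links as bit pipes, found the capacity region of the resulting linear deterministic IC, and showed that the sum-rate grows by no more than the total feedback rate.

A wireless system has no such pipes. Its feedback crosses a backward channel, which is itself an IC with traffic of its own. The cost of feedback is thus fully accounted for only in the \emph{two-way IC}, the two-pair version of Shannon's two-way channel~\cite{Sha61}. We answer two questions about this network: (1) which four rates can be supported simultaneously? (2) how should data and feedback share the two directions? We assume no symmetry and no relation between the forward and backward gains.

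For the linear deterministic model of~\cite{ADT} we find the capacity region exactly (Theorem~\ref{thm:det}). Two constraints of the one-way Han--Kobayashi region need hold only in sum over the two directions, so that slack in one direction becomes rate in the other. Two further families of bounds limit this exchange when one direct link is stronger than both cross links and the other is weaker than both.

For the Gaussian model we show that the same polytope is within a constant gap of the capacity region, for all magnitudes and phases of the gains (Theorem~\ref{thm:gauss}). One scheme and one converse serve both models.

{\bf Related Work:} The one-way Gaussian IC is known to within a constant gap without feedback~\cite{ETW} and with perfect feedback~\cite{SuhTse}. For bit-pipe feedback, \cite{VSA} approximates the sum-capacity under symmetric gains. Feedback through a backward IC was considered by Sahai \emph{et al.}~\cite{Sahai} and by Suh, Wang and Tse~\cite{SWT}, who showed that side information can make its net gain positive. Cheng and Devroye~\cite{CD} found the deterministic four-message region when only two nodes adapt, and gave constant-gap results for symmetric Gaussian channels in regimes where adaptation does not help. They list the general deterministic region as open. The closest work is that of Suh, Cho and Tse~\cite{SCT}, who determined the achievable pairs of forward and backward \emph{sum}-rates of the \emph{symmetric deterministic} channel. We determine all four rates, for all gains, in both models.

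Several of our tools are borrowed. Resolving transmissions in reverse order is the retrospective decoding of~\cite{SCT}, which also mixes feedback with data. Refinement and relaying through feedback come from~\cite{SuhTse,SWT}, and aligning a private codeword with an interfering common one from~\cite{VSA}. We also use cooperative nulling~\cite{WangTse} and the decoding of sums with random lattices~\cite{NG,Loe}. The converse uses dependence balance~\cite{HW}, in the form familiar from secret-key agreement~\cite{Mau,AC}, with the genie signals of~\cite{TT}.

Section~\ref{sec:model} gives the models and Section~\ref{sec:ex} an example. Section~\ref{sec:det} states the deterministic theorem and develops the scheme. Section~\ref{sec:gauss} proves the converse for both models and carries the scheme over to the Gaussian channel. Section~\ref{sec:concl} concludes.

\section{Problem Formulation and Network Model}
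\label{sec:model}

There are four nodes $T_1,T_2,\tilde T_1,\tilde T_2$. Throughout, $\{k,j\}=\{1,2\}$. Node $T_k$ sends $X_k$, observes $\tilde Y_k$, and has a message $W_k$ of rate $R_k$ for $\tilde T_k$. Node $\tilde T_k$ sends $\tilde X_k$, observes $Y_k$, and has a message $\tilde W_k$ of rate $\tilde R_k$ for $T_k$. The messages are independent and uniform.

At each of $N$ times, the input of a node is a function of its message and its past outputs. Each node then decodes from its message and all its outputs. The capacity region $\cC$ is the closure of the set of vectors $\mathbf R=(R_1,R_2,\tilde R_1,\tilde R_2)$ for which the average error probability can be made to vanish as $N\to\infty$.

We describe the forward channel. The backward channel has the same form, with a tilde on every symbol. We write $n_k$ for the direct gain and $c_k$ for the cross gain leaving transmitter $k$.

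\noindent{\bf 1- Linear Deterministic Two-Way Interference Channel}:
The gains are non-negative integers, $L$ is the largest of them, the inputs lie in $\mathbb F_2^L$, and
\[
Y_k=\mathbf S^{L-n_k}X_k\oplus \mathbf S^{L-c_j}X_j ,
\]
where $\mathbf S$ is the $L\times L$ down-shift matrix.

\noindent{\bf 2- Gaussian Two-Way Interference Channel}:
The inputs are complex, with average power at most $1$, and
\[
Y_k=h_{kk}X_k+h_{jk}X_j+Z_k .
\]
All noises are independent $\mathcal{CN}(0,1)$. We set $n_k=(\log|h_{kk}|^2)^+$ and $c_k=(\log|h_{kj}|^2)^+$, with logarithms to base $2$.

In both models we use the abbreviations
\begin{gather*}
p_k=(n_k-c_k)^+,\qquad q_k=\max(n_k,c_j),\qquad e_k=\max(p_k,c_j),\\
M_k=\max(n_k+q_j,\;c_1+c_2),\qquad F_k=\max(n_k+p_j,\;c_k).
\end{gather*}
The \emph{mirror image} of a statement is obtained by exchanging the two directions. Gains are listed in the order $(n_1,n_2,c_1,c_2)$.

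\section{Motivating Example}
\label{sec:ex}

Take the deterministic model with forward gains $(2,2,1,1)$ and backward gains $(1,1,1,1)$. Without adaptation the two sum-capacities are $2$ and $1$. We achieve $\mathbf R=(1,2,1,0)$, so the backward channel adds a forward bit while carrying its full load of data.

Node $T_2$ sends $x$ on its top level and $b$ on its bottom level, and $T_1$ sends $\zeta$ on its bottom level. Then $\tilde T_2$ obtains $x$ and $b$, while $\tilde T_1$ obtains only $\zeta\oplus x$.

Next, $\tilde T_1$ sends $m\oplus\zeta\oplus x$, where $m$ is its own message bit, and $\tilde T_2$ sends $x$. Both $T_1$ and $T_2$ receive $s=m\oplus\zeta$, and $T_1$ recovers $m$.

Finally, $T_1$ sends $s$ on its unused top level, and $T_2$ adds $s$ to its bottom level. The two copies cancel at $\tilde T_2$, and $\tilde T_1$ recovers $\zeta=s\oplus m$. This step can share a channel use with a fresh first step, which gives the claimed rates.

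Three features of the example carry over to the general case.

$\bullet$ Receiver $\tilde T_1$ is overloaded and loses a common symbol $x$ that its neighbor receives. We will say that it is owed a \emph{debt}.

$\bullet$ The debt travels at no cost on a common symbol of the opposite direction, its \emph{host}. It is then paid by a transmission that does not disturb the other receiver.

$\bullet$ On other channels the host may itself be lost, which creates a new debt. Chains of debts arise, and they must be paid from the last to the first.

\section{Linear Deterministic Two-Way Interference Channel}
\label{sec:det}

Let $\cR$ be the set of $\mathbf R\ge0$ for which there are reals $u_1,u_2,\tilde u_1,\tilde u_2$ such that, with $U_k=u_k+\tilde u_k$, the following inequalities and their mirror images hold for $k=1,2$:
\begin{subequations}\label{R}
\begin{align}
(R_k-p_k)^+\le u_k&\le\min(c_k,\;q_j-R_j),\label{Ra}\\
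R_k+\tilde R_j&\le n_k+\tilde n_j,\label{Rb}\\
R_k+\tilde R_k+U_j-U_k&\le e_k+\tilde e_k,\label{Rc}\\
R_1+R_2+\tilde R_j+U_k&\le M_k+\tilde q_j,\label{Rd}\\
R_1+R_2+\tilde R_j-U_j&\le F_k+\tilde p_j.\label{Re}
\end{align}
\end{subequations}

\begin{theorem}\label{thm:det}
For all values of the eight gains, the capacity region of the linear deterministic two-way IC is $\cR$.
\end{theorem}

\begin{remark}
One may read $u_k$ as the common rate of transmitter $k$. The one-way Han--Kobayashi region~\cite{HK,CMGE} is described by \eqref{Ra}, $R_k\le n_k$ and $R_k+u_j-u_k\le e_k$. Bounds \eqref{Rb} and \eqref{Rc} pool the last two constraints across the directions. Setting $\tilde c_k=\tilde R_k=0$ gives the region of \cite[Theorem~3]{VSA} with feedback rates $\tilde n_k$.
\end{remark}

\begin{corollary}\label{cor}
Suppose that in neither direction is one direct gain below both cross gains and the other above both. Then $\cR$ is described by \eqref{Rb}, the following bounds, and their mirror images:
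\begin{gather}
R_k\le\min(q_k,\,p_k+c_k),\qquad R_1+R_2\le p_k+q_j,\notag\\
R_1+R_2+\tilde R_1+\tilde R_2\le e_1+e_2+\tilde e_1+\tilde e_2,\notag\\
R_k+\tilde R_k+\psi_j(R_j)+\tilde\psi_j(\tilde R_j)\le\max(n_k,c_1+c_2)+\max(\tilde n_k,\tilde c_1+\tilde c_2),\label{psi}
\end{gather}
where $\psi_j(R)=\sum_{i=1}^2\bigl(R-(n_j-c_i)^+\bigr)^+$.
\end{corollary}

\begin{IEEEproof}
Given \eqref{Ra}, bounds \eqref{Rd} and \eqref{Re} hold once $R_1+R_2+u_k\le M_k$ and $R_1+R_2-u_j\le F_k$. Both follow from \eqref{Ra} if $R_k\le n_k$. If $R_k>n_k$, then $n_k<\min(c_1,c_2)$, so $u_k\ge R_k$ and $u_j\le c_j-R_k$. By hypothesis $p_j=0$ or $q_j=c_k$, so $R_j-u_j+u_k\le c_k$, and both follow again. The listed bounds say that \eqref{Ra} is feasible and that the intervals to which \eqref{Ra} and \eqref{Rc} confine $U_1-U_2$ intersect.
\end{IEEEproof}

\begin{remark}[The new bounds are needed]
With gains $(2,2,1,1)$ and $(0,0,1,1)$, the vector $(\frac32,\frac32,\frac12,\frac12)$ is achievable. The vector $(2,1,1,0)$ has the same sum-rate pair and meets every bound of Corollary~\ref{cor} except \eqref{psi}. Next take forward gains $(0,2,1,1)$ and $\mathbf R=(1,1,1,0)$. Then \eqref{Ra}--\eqref{Rc} are feasible for backward gains $(1,1,1,2)$ and for $(1,1,2,1)$. The vector is excluded by \eqref{Rd} in the first case and by \eqref{Re} in the second.
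\end{remark}

The converse is proved in Section~\ref{sec:outer}. We now prove achievability, in terms that apply to both models.

\subsection{Achievability Strategy}
\label{sec:scheme}

Fix a solution of \eqref{R}. For a node $r$, let $\bar r$ be its \emph{partner}, with which it exchanges messages, and $r^*$ its \emph{neighbor}, the other node on its side. Let $g(t,r)$ be the gain from $t$ to $r$. Put $u(T_k)=u_k$ and $u(\tilde T_k)=\tilde u_k$.

As a receiver, $r$ has a \emph{dominant} transmitter $A(r)$, a \emph{minor} transmitter $B(r)$, a \emph{floor} $f(r)$ and a \emph{load} $\ell(r)$. For $r=\tilde T_k$ they are as follows, and for $r=T_k$ we take the mirror image.
\[
\begin{array}{l|cccc}
 &A(r)&B(r)&f(r)&\ell(r)\\ \hline
n_k\ge c_j\ \ (\text{\emph{direct-dominated}})&T_k&T_j&e_k&R_k-u_k+u_j\\
n_k<c_j\ \ (\text{\emph{cross-dominated}})&T_j&T_k&n_k&R_k
\end{array}
\]
Let $q(r)=g(A(r),r)=q_k$, so that $g(B(r),r)\le f(r)\le q(r)$. The \emph{deficit} and the \emph{room} of $r$ are
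\begin{equation}\label{room}
a(r)=(\ell(r)-f(r))^+,\qquad \rho(r)=q_k-R_k-u_j=q(r)-u(A(r))-\ell(r)\ge0 .
\end{equation}

\noindent{\bf Signals and Slots}: Symbols lie in a finite field. We describe operations on single symbols. In each block, all operations of the same description form a \emph{class}. The symbols of a class are collected into vectors and encoded with one linear code.

A signal sent by $t$ with attenuation $\lambda\ge0$ reaches $r$ at \emph{level} $g(t,r)-\lambda$. Signals of one class can be \emph{aligned} at a receiver, which then sees the codeword of their sum. A receiver disregards a signal, or an aligned sum, if it knows the content or if the level is at most $0$. Otherwise it must decode it, and we say that the signal takes a \emph{slot} of that level and rate. For now, assume that all slots are decoded.

\noindent{\bf Units}: Each transmitter $t$ sends \emph{private} message symbols, which reach the unintended receiver at level at most $0$. It also sends common symbols, called \emph{units}, of total rate $u(t)$. A unit has a \emph{position} in $[0,u(t))$, which serves as its attenuation.

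A unit consists of an \emph{input} $v$, sent by $t$, and an \emph{addend} $\xi$, sent by $t^*$ and aligned with $v$ at $A(t)$. Its \emph{sum} is $s=v+\xi$. Unless the unit is a host (see below), $\xi=0$ and $v$ is a message symbol $m$. In an \emph{empty} unit, $m=0$. Node $B(t)$ will always know or decode $\xi$, so both receivers normally learn $s$. However, each receiver $r$ \emph{loses} units of $B(r)$ of total rate $a(r)$:
\begin{itemize}
\item If $r$ is cross-dominated, the lost units carry messages for $r$ but reach it at level at most $0$.
\item If $r$ is direct-dominated, $\bar r$ aligns a private message symbol $\zeta$ with each lost unit at $r$, so that $r$ learns only $s+\zeta$.
\end{itemize}

\noindent{\bf Debts}: Call $r$ \emph{mutual} if $B(B(r))=r$. A unit that is lost at $r$ and not at $r^*$ creates a \emph{debt of $r$}. This consists of the symbols
\[
(x,\delta)=\begin{cases}(s,0),&r\text{ mutual},\\(v,\xi),&\text{otherwise},\end{cases}\qquad
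y=\begin{cases}0,&r\text{ cross-dominated},\\-(s+\zeta),&r\text{ direct-dominated},\end{cases}\qquad z=x+y .
\]
The debt is \emph{open} if $r$ is mutual and the unit is a host. It is \emph{paid} when $r$ learns $s=x+\delta$. The following holds:
\begin{equation}\label{know}
\text{$r$ knows $y$;\quad $r^*$ knows $x$ and $\delta$;\quad $A(r)$ knows $\delta$;\quad $B(r)$ knows $x$ unless the debt is open.}
\end{equation}
Indeed, let $t=B(r)$ be the sender. If $r$ is mutual, then $r^*=A(t)$ has $s$. Otherwise $r^*=B(t)$ has $v$ and $\xi$, and $A(r)=t^*$ sent $\xi$. Moreover, if $r$ is direct-dominated, then $\bar r=A(r)$ knows $z=-\zeta-\delta$. If $r$ is cross-dominated, then $\bar r=B(r)$ and $z=x$.

\noindent{\bf Feedback Strategy}: Write $A=A(r)$ and $B=B(r)$. Each debt of $r$ is given one \emph{server} in the opposite direction, where $r$ and $r^*$ transmit and $A$ and $B$ receive.
\begin{itemize}
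\item \emph{Host.} A unit of $r$ is sent with input $m+y$ and addend $x$. Its sum is $s'=m+z$.
\item \emph{Plain server.} Node $r^*$ sends $x$ with no attenuation, and $A$ decodes it.
\item \emph{Joint server.} If $A(r^*)=A$, a debt of $r^*$ with symbols $x^*,\delta^*$ can be served at the same time. Node $r^*$ sends $x$ and $r$ sends $x^*$, aligned at $A$ at the highest level that both can reach. Node $A$ decodes $x+x^*$.
\item \emph{Message server.} If $r$ is direct-dominated, it can send $y$ to $A=\bar r$ in place of a message symbol. Node $A$ computes $x=z-y$.
\end{itemize}
In the first three cases, $B$ disregards the signal $x$ if the debt is not open. If the debt is open, $B$ decodes $x$ in a slot of its own, and we call the server \emph{merged}.

An empty unit of $r$ needs no slot at $\bar r$, even if it is a host. If $\bar r=A$, it knows the sum $z$. If $\bar r=B$, the input is $0$.

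\noindent{\bf Payment}: A debt is paid by a \emph{closing} in the original direction. After a plain or message server, $A$ sends $x+\delta$. Node $r$ decodes it, and $r^*$ knows it. After a joint server, $A$ sends $x+\delta+x^*+\delta^*$. Both receivers decode it, and by \eqref{know} both debts are paid.

After a host, suppose that $A$ and $B$ have learned its sum $s'$. It suffices to give $r$ the value $s'+\delta$, from which it subtracts $m+y$. This is done in one of four ways.
\begin{itemize}
\item \emph{Merged.} Suppose the host created an open debt, and that debt has a merged server. Then $r$ is mutual, so $\delta=0$, and $r$ has decoded $s'$ in that server. Nothing more is sent.
\item \emph{Nulled.} Both $A$ and $B$ send $s'$, so that the two copies cancel at $r^*$. Node $A$ also sends $\delta$, aligned with the result at $r$ and disregarded by $r^*$. To let $B$ match it, $A$ attenuates its signals so that they reach $r$ at level
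\begin{equation}\label{nu}
\nu(r)=q(r)-\bigl(g(A,r^*)-g(B,r^*)\bigr)^+ .
\end{equation}
\item \emph{Broadcast.} Node $A$ sends $s'+\delta$, and both receivers decode it.
\item \emph{Overlaid.} Suppose $r$ is mutual, so that $\delta=0$, and $A$ is due to send a symbol $x'$ as the plain server of a non-open debt of $B$. It sends $x'+s'$ instead, and both receivers decode this. Node $r$ knows $x'$ by \eqref{know} and obtains $s'$. When $r^*$ later closes the debt of $B$, it uses $x'+s'$ in place of $x'$. Node $A$ knows that signal, and $B$ subtracts $s'$ from it.
\end{itemize}
Only nulled closings are attenuated.

It remains to treat a \emph{double} unit, one that is lost at both receivers. These then have the same dominant transmitter $A$, and the partner of $A$ has observed $s+\zeta$. It sends this value to $A$ in place of a message symbol. As the closing, $A$ sends $s$, and both receivers decode it.

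\noindent{\bf Schedule}: A session has generations $1,\dots,\tau+2$. Each generation contains, in both directions, private symbols, units, servers for the previous generation, and closings for its own lost units. The symbols served in generation $1$ are zero. The \emph{second step} of a generation consists of its closings and its plain servers of non-open debts. Everything else forms its \emph{first step}.

Each step takes one block. We run the first steps in the order $1,\dots,\tau+2$, and then the second steps in the order $\tau+1,\dots,1$. In generations $\tau+1$ and $\tau+2$ we set $\zeta=0$ and make the units that are lost at their own receiver empty. The sums of these generations are then known at once, and the closings of generation $\tau+1$ are sent with content zero.

Message symbols will be replaced only on links whose receiver has no deficit and is the dominant transmitter of its partner. Such a receiver knows $z$ for every host on that link, so it obtains these symbols in the block in which they are sent. By \eqref{know}, each first step therefore needs only the results of earlier first steps.

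\begin{claim}\label{cl:sched}
If all slots are decoded, all messages of the session are delivered.
\end{claim}

\begin{IEEEproof}
We show by downward induction that, after the second step of generation $i$, both receivers know the sum of every unit of that generation. This holds for $i=\tau+1$. For $i\le\tau$, all servers of generation $i+1$ have been sent before this step, and the sums of its hosts are known to both of their receivers. So each closing of generation $i$ can be formed, and every lost sum is delivered.

A direct-dominated receiver now obtains each $\zeta$ from $s+\zeta$. The message of a host of $r$ is $s'-z$, so $\bar r$ needs $z$. It has $z$ unless the debt is open and $\bar r=B(r)$. In that case $z$ is the sum of an earlier host sent by $\bar r$ itself. Node $\bar r$ knows the input of that host. Being mutual, it learns the addend when the debt carried by that host is paid.
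\end{IEEEproof}

We superimpose the second steps of each session on the first steps of the next. Every block then contains each class at most once. The boundary losses vanish as $\tau$ and the number of sessions grow.

\subsection{Analysis of Probability of Error}

Put $\theta(r)=f(r)$ if $a(r)>0$, and $\theta(r)=0$ otherwise. A slot at $r$ is \emph{upper} if its level exceeds $\theta(r)$, and \emph{lower} otherwise. The \emph{base} of the upper slots is $\theta(r)$, and that of the lower slots is $0$.

\begin{lemma}\label{lem:levels}
For every $\mathbf R\in\cR$, the solution of \eqref{R} and the rates and attenuations of the classes can be chosen so that the scheme is well defined and has net message rates $\mathbf R$. The number of classes is bounded by a universal constant. Moreover, every non-empty set of upper slots, or of lower slots, at one receiver belongs to distinct classes and satisfies
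\begin{equation}\label{pack}
\text{total rate}\;\le\;\text{highest level}-\text{base}.
\end{equation}
Nulled closings of $r$ occur only if $\nu(r)>f(r)$. If the gains are integers, so are the attenuations.
\end{lemma}

The proof is in Appendix~\ref{app}. Classes of rate zero are omitted throughout.

\begin{lemma}\label{lem:back}
There is a universal constant $C_0$ with the following property. For any $\kappa>0$, the rates of the classes can be reduced so that \eqref{pack} holds with margin $\kappa$, while each net message rate falls by at most $C_0\kappa$.
\end{lemma}

\begin{IEEEproof}
Once the classes are fixed, the scheme requires only that certain counts agree. Open and non-open debts must match their servers, and servers must match their payments. The message symbols of a link must equal the replaced ones plus the net rate. These are homogeneous linear equations with coefficients $0,\pm1$ in boundedly many non-negative variables. Only finitely many such systems exist, so every solution is a combination $\sum_i w_i\mathbf e_i$, $w_i\ge0$, of non-negative integer solutions $\mathbf e_i$ from a universal finite list.

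Replace $w_i$ by $(w_i-\kappa)^+$. The equations still hold, every surviving class has lost at least $\kappa$, and no variable has lost more than $C_0\kappa$. Rounding each weight down to a whole number of symbols per block preserves the equations and costs a vanishing rate.
\end{IEEEproof}

\begin{IEEEproof}[Achievability proof of Theorem~\ref{thm:det}]
Let a block have $N$ channel uses. Give each class an independent, uniformly random linear map $\varphi$ from its binary symbol vectors to $(\mathbb F_2^L)^N$. Attenuation by $\lambda$ is multiplication by $\mathbf S^\lambda$, so aligned signals add exactly. A nulled closing reaches $r$ as $\mathbf S^{L-\nu(r)}(\mathbf I+\mathbf S^d)\varphi(s')$, with $d\ge1$ because $\nu(r)>g(B,r)$. Node $A$ applies the same invertible factor $\mathbf I+\mathbf S^d$ to $\varphi(\delta)$.

Each receiver first decodes its upper slots from the levels above $\theta(r)$, and then its lower slots. In either stage, fix a non-zero difference between two hypotheses. Among the slots in which they differ, take one of highest level $\sigma$, and condition on the codes of the others. The two hypotheses give the same observation with probability $2^{-N(\sigma-\text{base})}$.

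By Lemma~\ref{lem:back} and the union bound over differences, for large $N$ there are codes for which all slots are always decoded. Apply Claim~\ref{cl:sched} and let $\kappa\to0$.
\end{IEEEproof}

\section{Gaussian Two-Way Interference Channel}
\label{sec:gauss}

\begin{theorem}\label{thm:gauss}
There is a universal constant $\gamma$ such that, for every Gaussian two-way IC,
\[
\mathbf R\in\cC\ \Rightarrow\ (\mathbf R-\gamma)^+\in\cR,\qquad\qquad \mathbf R\in\cR\ \Rightarrow\ (\mathbf R-\gamma)^+\in\cC,
\]
where the operations are componentwise.
\end{theorem}

\subsection{Outer-bound}
\label{sec:outer}

We treat both models together. In the deterministic model, $\sH$ denotes entropy. In the Gaussian model it denotes differential entropy minus $\log\pi e$ per complex coordinate. In both, outputs have non-negative $\sH$ given any past and the current inputs. We write $\alpha\lesssim\beta$ for $\alpha\le\beta+CN+o(N)$, where $C$ is universal and is $0$ in the deterministic model.

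Define the genie signals
\[
G_k=h_{kj}X_k+Z_k',\qquad G=2^{-n_1/2}h_{21}X_2+Z',
\]
and the mirror images $\tilde G_k$. Their noises are $\mathcal{CN}(0,1)$ and independent of everything else. In the deterministic model, $G_k=\mathbf S^{L-c_k}X_k$ and $G=\mathbf S^{n_1}G_2$. Sums below run over time, and the time index is suppressed.

\begin{claim}\label{cl:single}
For any code,
\begin{align*}
&\textstyle\sum\sH(Y_k)\lesssim Nq_k, &&\textstyle\sum\sH(Y_k|X_j)\lesssim Nn_k, &&\textstyle\sum\sH(Y_j|X_j)\lesssim Nc_k,\\
&\textstyle\sum\sH(Y_k|G_k)\lesssim Ne_k, &&\textstyle\sum\sH(Y_k|X_j,G_k)\lesssim Np_k, &&\textstyle\sum\sH(Y_k|X_j,Y_j)\lesssim Np_k,\\
&\textstyle\sum\sH(G_k|X_j,Y_j)\lesssim0, &&\textstyle\sum\sH(Y_1|G)\lesssim Nn_1,\\
&\textstyle\sum\sH(Y_2,G)\lesssim N(M_1-n_1), &&\textstyle\sum\sH(Y_1,Y_2|G_2)\lesssim NF_1 .
\end{align*}
\end{claim}

\begin{IEEEproof}
In the deterministic model, count the undetermined levels. In the Gaussian model, subtract multiples of the conditioning variables and use the Gaussian entropy bound with the time-averaged covariance. Correlation among boundedly many terms costs only a constant.

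If $|h_{kj}|\ge1$, then $G_k$, or the pair $(X_j,Y_j)$, lets us replace $h_{kk}X_k$ by noise of power at most $2^{p_k}$. If $|h_{kj}|<1$, that term already has at most this power. Likewise, $G$ lets us replace $h_{21}X_2$ by noise of power $2^{n_1}$. This gives the scalar bounds.

The covariance determinant of $(Y_2,G)$ is $O(2^{q_2}+2^{c_1+c_2-n_1})$. Given $G_2$, the pair $(Y_1,Y_2)$ reduces to $(h_{11},h_{12})X_1$ plus terms of powers $O(1)$ and $O(2^{p_2})$ in its two coordinates. The determinant is then $O(2^{n_1+p_2}+2^{c_1})$.
\end{IEEEproof}

Split each time into a forward use followed by a backward use. Let $K_k$ and $\tilde K_k$ consist of the message and the outputs that $T_k$ and $\tilde T_k$ have before the current use. A superscript $\mathsf f$ marks final values. Let $\Omega_k=(W_k,\tilde W_k)$, and define
\[
Nu_k=\sum\sH(Y_j|K_j,\tilde K_j),\qquad N\tilde u_k=\sum\sH(\tilde Y_j|K_j,\tilde K_j).
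\]
By the chain rule, $NU_k=\sH(Y_j^N,\tilde Y_j^N|\Omega_j)$. By symmetry, one instance of each bound in \eqref{R} suffices. We use Fano's inequality and Claim~\ref{cl:single} without further mention.

\textbf{Proof of \eqref{Ra} and \eqref{Rb}:} Clearly $0\le Nu_1\lesssim Nc_1$. Also,
\[
NR_2\lesssim\sH(Y_2^N)-\sH(Y_2^N|\Omega_2)\lesssim N(q_2-u_1).
\]
In the chain rule for $I(W_1;\tilde K_1^{\mathsf f},K_2^{\mathsf f},\tilde K_2^{\mathsf f})$, the backward uses contribute nothing. Hence
\begin{equation}\label{cut}
NR_1\lesssim\sum\sH(Y_1,Y_2|\tilde K_1,K_2,\tilde K_2).
\end{equation}
The right side is at most $Nu_1+\sum\sH(Y_1|X_2,Y_2)\lesssim N(u_1+p_1)$, which completes \eqref{Ra}. For \eqref{Rb},
\[
N(R_1+\tilde R_2)\lesssim I(W_1,\tilde W_2;\tilde K_1^{\mathsf f},K_2^{\mathsf f})\le\sum\sH(Y_1|X_2)+\sum\sH(\tilde Y_2|\tilde X_1)\lesssim N(n_1+\tilde n_2).
\]

\textbf{Proof of \eqref{Rc} and \eqref{Re}:} Let $\mathcal G$ be the past of $(G_2,\tilde G_2)$. Let $E$ be either $\mathcal G$ or $(\mathcal G,\tilde K_1)$. We follow the quantity
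\[
\Phi=I(K_2;\tilde K_2|E),
\]
which starts at $0$. To bound its final value from below, note that
\begin{align*}
I(\Omega_2;E^{\mathsf f})&\le\sH(Y_1^N,\tilde Y_1^N,G_2^N,\tilde G_2^N|\Omega_1)\\
&\le NU_2+\sum\sH(G_2|X_1,Y_1)+\sum\sH(\tilde G_2|\tilde X_1,\tilde Y_1)\lesssim NU_2 .
\end{align*}
Both $T_2$ and $\tilde T_2$ can decode $\Omega_2$, so
\begin{equation}\label{key}
\Phi^{\mathsf f}\ge H(\Omega_2|E^{\mathsf f})-H(\Omega_2|K_2^{\mathsf f})-H(\Omega_2|\tilde K_2^{\mathsf f})\gtrsim N(R_2+\tilde R_2-U_2).
\end{equation}

We now bound the increments, using two facts. First, the new $G_2$ is a function of $K_2$ and fresh noise, so appending it to $E$ does not increase $\Phi$. The same holds for $\tilde G_2$. Second, given $(K_2,\tilde K_2)$, the genie signals reveal only their own noises.

Take $E=\mathcal G$. A forward use increases $\Phi$ by at most
\[
I(K_2;Y_2|\tilde K_2,E,G_2)\le\sH(Y_2|G_2)-\sH(Y_2|K_2,\tilde K_2),
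\]
and a backward use by at most the mirror image. Thus $\Phi^{\mathsf f}\lesssim N(e_2+\tilde e_2-U_1)$. With \eqref{key}, this is \eqref{Rc}.

Take $E=(\mathcal G,\tilde K_1)$. A forward use now also appends $Y_1$ to $E$. Since
\[
I(K_2;\tilde K_2,Y_2|E,G_2,Y_1)\le I(K_2;\tilde K_2,Y_1,Y_2|E,G_2),
\]
the increase is at most
\[
\sH(Y_1,Y_2|G_2)-\sH(Y_1,Y_2|\tilde K_1,K_2,\tilde K_2).
\]
In a backward use, $E$ determines $\tilde X_1$, and the increase is at most $\sH(\tilde Y_2|\tilde X_1,\tilde G_2)$. By \eqref{cut}, $\Phi^{\mathsf f}\lesssim N(F_1-R_1+\tilde p_2)$. With \eqref{key}, this is \eqref{Re}.

\textbf{Proof of \eqref{Rd}:} Since $(\Omega_2,\tilde Y_2^N)$ determines $X_2^N$, submodularity gives
\begin{align*}
\sH(G^N|\Omega_2)+NU_1&=\sH(G^N|\Omega_2)+\sH(Y_2^N,\tilde Y_2^N,G^N|\Omega_2)\\
&\le\sH(Y_2^N,G^N|\Omega_2)+\sH(\tilde Y_2^N,G^N|\Omega_2)\\
&=\sH(Y_2^N,G^N|\Omega_2)+\sH(\tilde Y_2^N|\Omega_2)\\
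&\lesssim N(M_1-n_1-R_2)+N(\tilde q_2-\tilde R_2).
\end{align*}
The last step uses that $W_2$ is decoded from $(Y_2^N,\tilde W_2)$ and $\tilde W_2$ from $(\tilde Y_2^N,W_2)$. On the other hand,
\[
NR_1\lesssim I(W_1;Y_1^N,G^N|\tilde W_1,\Omega_2)\le\sH(G^N|\Omega_2)+\sum\sH(Y_1|G)\lesssim\sH(G^N|\Omega_2)+Nn_1 .
\]
Adding the two bounds gives \eqref{Rd}.

The $u$'s are bounded, so we may pass to a limit along a subsequence. In the deterministic model this proves $\cC\subseteq\cR$ and completes Theorem~\ref{thm:det}.

In the Gaussian model, every $\mathbf R\in\cC$ satisfies \eqref{R} up to universal constants. Fourier--Motzkin elimination of the $u$'s describes $\cR$ by finitely many inequalities $\boldsymbol\alpha\cdot\mathbf R\le\beta$, each a fixed non-negative combination of those in \eqref{R}. Here $\boldsymbol\alpha\ge0$, and $\beta\ge0$ because $\mathbf 0\in\cR$. The vector $\mathbf R$ violates each of them by at most a constant. Replacing $\mathbf R$ by $(\mathbf R-\gamma)^+$ either makes the left side zero or lowers it by at least $\gamma$ times the least positive entry of $\boldsymbol\alpha$. This proves the first half of Theorem~\ref{thm:gauss}.

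\subsection{Achievability Strategy}

We use the scheme of Section~\ref{sec:scheme}, with Lemmas~\ref{lem:levels} and~\ref{lem:back} and a universal margin $\kappa\ge2$ chosen below. It remains to implement the slots. The symbols $C_1,C_2,\dots$ denote universal constants.

\noindent{\bf Codebook Generation and Encoding}: Fix a prime $P$ such that $P^2\ge2^{g(t,r)}$ for every link. Give each class an independent, uniformly random linear map from its symbol vectors to $\mathbb F_P^{2N}$. Let $\varphi(m)$ be the image of $m$, divided by $P$, reduced modulo $1$ into $[-\frac12,\frac12)^{2N}$, and viewed as a vector in $\mathbb C^N$.

Attenuation by $\lambda$ is multiplication by a scalar of modulus $2^{-\lambda/2}$. If signals are to be aligned or nulled at a positive level, the links involved satisfy $|h|^2=2^g$ exactly, so a choice of phases does this. At other levels no alignment is needed. A sum of at most three aligned codewords is the codeword of the sum plus an integer vector with entries in $[-2,2]$.

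A surviving nulled closing has $\nu(r)\ge f(r)+\kappa$. So the copy sent by $B$ multiplies the coefficient at $r$ by a factor within $\frac12$ of $1$. Node $A$ applies the same factor to $\varphi(\delta)$. Finally, all signals are scaled by one universal constant to meet the power constraints.

\noindent{\bf Decoding}: A receiver decodes its upper slots and then its lower slots. In a stage with base $\theta$, it treats all signals of level at most $\theta$ as noise. It then observes
\[
\sum_i\eta_i\bigl(\varphi_i(m_i)+\mathbf b_i\bigr)+\mathbf w .
\]
There are boundedly many terms, and the $\mathbf b_i$ are unknown integer vectors with entries in $[-2,2]$. Each $m_i$ is either known or belongs to a slot of this stage. A slot of level $\sigma_i$ has $|\eta_i|^2\ge2^{\sigma_i}/C_1$. If the channel noise has squared norm at most $2N$, then $\|\mathbf w\|^2\le C_2N2^\theta$.

Consider two hypotheses whose contents differ in a non-empty set $\mathcal S$ of slots. Their noiseless observations differ by
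\begin{equation}\label{diff}
\sum_{i\in\mathcal S}\eta_i\varphi_i(\Delta_i)+\sum_i\eta_i\mathbf b_i' ,
\end{equation}
where $\Delta_i\ne0$ and the $\mathbf b_i'$ are integer vectors with entries in $[-5,5]$. Let $i_0\in\mathcal S$ have the highest level $\sigma$. By Lemma~\ref{lem:back}, there are at most $C_3^N2^{N(\sigma-\theta-\kappa)}$ choices of the $\Delta_i$ and $\mathbf b_i'$.

Fix one choice and condition on the other codes of $\mathcal S$. Then $\varphi_{i_0}(\Delta_{i_0})$ is uniform on a grid of spacing $1/P$ in the unit cube. So the probability that \eqref{diff} has norm at most $2\sqrt{C_2N2^\theta}$ is at most the volume of a ball in $\mathbb R^{2N}$ of radius
\[
2\sqrt{C_1C_2N2^{\theta-\sigma}}+\sqrt{2N}/P .
\]
This volume is at most $(C_42^{\theta-\sigma})^N$.

Choose $\kappa>\log(C_3C_4)$. By the union bound, for large $N$ there are codes for which no such short difference exists, at any receiver and in any stage. With these codes all slots are decoded, whatever their contents, provided that every noise vector has squared norm at most $2N$. Over a fixed number of blocks, this event has probability tending to $1$. Claim~\ref{cl:sched} now shows that $(\mathbf R-C_0\kappa)^+\in\cC$, which completes the proof of Theorem~\ref{thm:gauss}.

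\section{Concluding Remarks}
\label{sec:concl}

We have determined how data and feedback can share a pair of interference channels. Under the linear deterministic model the four-message capacity region is the polytope \eqref{R}, and under the Gaussian model it is within a universal gap of that polytope. Outside the lopsided regime excluded in Corollary~\ref{cor}, interaction amounts exactly to pooling two Han--Kobayashi constraints across the directions.

We have not optimized the constant $\gamma$, and the value given by our proof is large. Reducing it is one open direction. Others are multiple antennas and parallel channels, where a receiver need not have a single dominant transmitter.

\appendices
\section{Proof of Lemma~\ref{lem:levels}}
\label{app}

Formulas with indices $k,j$ refer to the receiver $r=\tilde T_k$. Put $\pi(r)=p_k+u_k-R_k\ge0$. We use two facts.
\begin{itemize}
\item[(F1)] Either $f(r)=g(B(r),r)$, or $r$ is direct-dominated with $f(r)=p_k>c_j$. In the latter case, $q(r)-f(r)=c_k=g(A(r),r^*)$.
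\item[(F2)] If $r$ is cross-dominated and $a(r)>0$, then $p_k=0$ and $u_k\ge R_k$. This holds because $n_k<R_k\le p_k+u_k\le\max(n_k,c_k)$.
\end{itemize}

\noindent{\bf Step 1: Adjusting the $u$'s.} Call a direction \emph{critical} if both of its receivers have a positive deficit and the same dominant transmitter. By symmetry we always take a critical direction to be forward, with dominant transmitter $T_2$. Then $q_1=c_2$, $q_2=n_2$ and $u_1\ge R_1>n_1$. Put $\omega=R_1+R_2-u_2-F_1$. Bound \eqref{Rd}, bound \eqref{Re} and the inequality $F_1\ge e_2$ give, respectively,
\begin{equation}\label{crit}
R_1+R_2+u_1-M_1\le\rho(T_2),\qquad \omega\le\pi(T_2),\qquad \omega\le\ell(\tilde T_2)-f(\tilde T_2).
\end{equation}

We may assume that $\omega\le\rho(T_2)$. If not, raise $u_2$ and lower $\tilde u_2$ at equal speed until $\omega=\rho(T_2)$. This changes neither $U_2$ nor $\rho(T_2)$, and \eqref{crit} stays valid. Only \eqref{Ra} could stop the process, and it cannot do so while $\omega>\rho(T_2)$:
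\begin{itemize}
\item If $u_2=c_2-R_1$, then $c_2+F_1\ge M_1$ gives $\omega\le R_1+R_2+u_1-M_1\le\rho(T_2)$.
\item If $\tilde u_2=\tilde R_2-\tilde p_2$, then $\omega\le\pi(T_2)=0$.
\item If $\tilde u_2=0$, then \eqref{crit} and \eqref{Rc} give $\omega\le\tilde e_2-\tilde R_2-\tilde u_1\le\rho(T_2)$.
\end{itemize}
Whether or not we adjust, we end with $\ell(\tilde T_2)\ge f(\tilde T_2)$ and $R_1>n_1$. So $a(T_2)=0$ by \eqref{Rb} and \eqref{Rc}, and the backward direction is not critical.

\noindent{\bf Step 2: Servers.} The losses of a node $t$ are served at the receiver $A(t)$. For a receiver $r$, define the \emph{low} and \emph{high demands}
\[
d_\lo=a(A(r))\,\mathbf 1\{A(A(r))=r\},\qquad d_\hi=a(B(r))\,\mathbf 1\{A(B(r))=r\}.
\]
We claim that
\begin{equation}\label{supply}
d_\lo\le(f(r)-\ell(r))^+,\qquad d_\hi\le\rho(r)+u(B(r)).
\end{equation}
Let $A(t)=r$. If $t=T_k$, then $t$ is direct-dominated, and \eqref{Rc} gives $\ell(t)-f(t)\le e_k-R_k+u_k-u_j$. If $t=T_j$, then $t$ is cross-dominated, and \eqref{Rb} gives $\ell(t)-f(t)\le n_k-R_k$. For direct-dominated $r$, these two bounds equal $f(r)-\ell(r)$ and $\rho(r)+u_j$. For cross-dominated $r$ we have $e_k=q_k$, and they equal $\rho(r)+u_k$ and $f(r)-\ell(r)$. This proves \eqref{supply}.

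Dropping the argument $r$, put
\begin{gather*}
b_\lo=\min(d_\lo,\rho),\qquad b_\hi=\min(d_\hi,\rho),\\
D=\min(b_\lo,b_\hi,\pi),\qquad J=(b_\lo+b_\hi-D-\rho)^+ .
\end{gather*}
Let $\mu=\min(b_\lo,\pi)$ if $r$ is direct-dominated, and $\mu=D$ otherwise. The demands are served at the following rates.
\[
\begin{array}{c|ccccc}
&\text{double units}&\text{joint}&\text{message}&\text{plain}&\text{hosts}\\ \hline
d_\lo&D&J&\mu-D&b_\lo-\mu-J&d_\lo-b_\lo\\
d_\hi&D&J&0&b_\hi-D-J&d_\hi-b_\hi
\end{array}
\]
All entries are non-negative: $J\le\min(b_\lo,b_\hi)-D$, and $\mu>D$ forces $D=b_\hi$ and $J=0$.

The link into $r$ carries message symbols at rate $R_k+\mu$, of which $\mu$ are replaced. If $\mu>0$, then $A(\bar r)=r$, and $a(r)=0$ by \eqref{supply}, as the schedule requires.

Call $\rho'(r)=\rho-b_\lo$ the \emph{free room}. The high plain servers have rate $\min(b_\hi-D,\rho')$. This equals $\rho'$ whenever the high demand uses joint servers or hosts.

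\noindent{\bf Step 3: Positions.} The hosts of $t$ occupy an interval of positions starting at
\[
\lambda_t=\bigl(g(t,r)-g(t^*,r)\bigr)^+,\qquad r=A(t).
\]
This lets $t^*$ align its addends at $r$. The interval fits in $[0,u(t))$. For the high demand, $\lambda_t=0$ and \eqref{supply} applies. For the low demand, \eqref{room} and \eqref{supply} bound the length by $(u(t)-q(r)+f(r))^+$. By (F1), this is $(u(t)-\lambda_t)^+$ or $0$.

A cross-dominated $r$ loses units of $T_k$ in the zone $[n_k,u_k)$, where they reach $r$ at level at most $0$. A direct-dominated $r$ loses units of $T_j$ in the zone $[e_k-p_k,u_j)$, where they reach $r$ at level at most $p_k$, so that $\zeta$ is private. If $a(r)>0$, the zone has length at least $a(r)$, by (F2) in the first case and by $\pi(r)\ge0$ in the second. We choose an interval of length $a(r)$ in it.

In a critical direction, both lost sets consist of units of $T_1$, and they must overlap in length exactly
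\[
D(T_2)=\min\bigl(a(\tilde T_1),\,a(\tilde T_2),\,\rho(T_2),\,\pi(T_2)\bigr).
\]
The two zones have the same right end. Starting from that end, place the overlap, then the rest of the set with the shorter zone, then the rest of the other set. This fits provided that
\[
D(T_2)\ge a(\tilde T_1)+a(\tilde T_2)-\bigl(u_1-\min(n_1,e_2-p_2)\bigr)=\omega .
\]
The longer zone can hold either set, so $\omega$ is at most each deficit. By Step 1 it is also at most $\rho(T_2)$ and $\pi(T_2)$. Hence the placement fits.

Transmitter $T_k$ sends private symbols at rate $(R_k+\mu-u_k)^+$. These include the symbols $\zeta$, which is possible because $u_j\le e_k$. Its non-empty units have rate $\min(R_k+\mu,u_k)$. Those that are not lost at $\tilde T_k$ occupy an initial interval of positions. In the case (F2), this interval is $[0,n_k)$.

The rates of open debts are now determined. Open debts are given to plain servers first. The rest are assigned arbitrarily, except that merged hosts come first among the hosts.

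Cut each $[0,u(t))$ into boundedly many intervals on which all these attributes are constant. Each interval is a class, sent with the attenuation of its left endpoint. The requirements above are lower bounds on positions, so they remain true. For integer gains these lower bounds are integers, and we round the attenuations down. Rounding only raises levels.

\noindent{\bf Step 4: Payments.} Fix $r$ with $a(r)>0$, and write $A=A(r)$, $B=B(r)$, $\nu=\nu(r)$. Each unit lost at $r$ is paid through one slot at $r$. These slots have level $q(r)$, with three exceptions, which we call \emph{restricted}:
\begin{itemize}
\item Nulled closings have level $\nu$.
\item Merged joint servers have level $\nu$, since $A$ aligns with $B$ at $r^*$.
\item A merged host sent with attenuation $\lambda$ has its addend at level $\nu-(\lambda-\lambda_B)$.
\end{itemize}
We show that the restricted slots can be kept to a total rate of at most $(\nu-f(r))^+$. Put
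\[
\varepsilon=a(r)-(\nu-f(r))^+=\ell(r)-\max(f(r),\nu).
\]
If $\varepsilon\le0$, we null all hosted debts that are not paid by merging. Suppose that $\varepsilon>0$. By Step 2, losses of rate $b=\min(a(r),\rho(A))$ are not hosted, and their payments are unrestricted.

\begin{claim}\label{cl:free}
$A(r^*)=A$ and $\varepsilon\le b+\rho'(r^*)$.
\end{claim}

\begin{IEEEproof}
By \eqref{room} and \eqref{nu},
\[
0<\varepsilon\le\bigl(g(A,r^*)-g(B,r^*)\bigr)^+-u(A).
\]
Hence $A(r^*)=A$. Also $\varepsilon\le\ell(r)\le g(A,r)-u(A)$. By (F1) applied to $r^*$, one of these two bounds reads
\[
\varepsilon\le q(r^*)-f(r^*)-u(A).
\]
If $a(r^*)=0$, then \eqref{room} and \eqref{supply} give $\rho(r^*)\ge\varepsilon+d_\lo(r^*)$, so $\varepsilon\le\rho'(r^*)$.

If $a(r^*)>0$, then $\rho'(r^*)=\rho(r^*)$, the direction is critical, and $M_1=\max(n_1+n_2,c_1+c_2)$. For $r=\tilde T_1$,
\[
\varepsilon=R_1-\max(n_1,c_1+c_2-n_2),\qquad \rho(r^*)=n_2-R_2-u_1 .
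\]
For $r=\tilde T_2$,
\[
\varepsilon\le R_2-u_2+u_1-\max(c_1,n_1+n_2-c_2),\qquad \rho(r^*)=c_2-R_1-u_2 .
\]
In both cases \eqref{crit} gives $\varepsilon-\rho(r^*)\le R_1+R_2+u_1-M_1\le\rho(A)$. Since $\varepsilon\le a(r)$, the claim follows.
\end{IEEEproof}

Since $B(r^*)=B$, any merged slot at $r$ comes from a server of the high demand at $r^*$. The free room of $r^*$ consists of merged high plain servers, other high plain servers, and an unused part. Each of these can pay hosted debts of $r$ at level $q(r)$, by merging, overlaying and broadcasting respectively. We use them as far as possible and null the rest.

If a host or a joint server is merged at $r$, then Step 2 and the priority rule of Step 3 show that merged plain servers fill the free room. Otherwise no restricted slot is forced on us. In both cases, hosted debts of rate $\min(a(r)-b,\rho'(r^*))$ have unrestricted payments. By Claim~\ref{cl:free} this rate is at least $\varepsilon-b$. So the restricted slots have total rate at most $a(r)-\varepsilon=(\nu-f(r))^+$.

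\noindent{\bf Step 5: Packing.} The slots at $r$ fall into the groups below. We write $a_{\mathsf d}=a(r)$, $a_{\mathsf c}=0$ if $r$ is direct-dominated, and the reverse otherwise.
\[
\begin{array}{cl|c|c}
&&\text{rate}&\text{top level}\\ \hline
1&\text{private symbols other than }\zeta&(R_k+\mu-u_k)^+-a_{\mathsf d}&p_k\\
2&\text{units of }T_k&\min(R_k+\mu,u_k)-a_{\mathsf c}&n_k\\
3&\text{units of }T_j&u_j&c_j\\
4&\text{low plain servers and joint servers}&b_\lo-\mu&g(B(r),r)\\
5&\text{high plain servers and broadcasts for }r^*&\le\rho'(r)&q(r)\\
6&\text{restricted payments}&\le(\nu(r)-f(r))^+&\nu(r)\\
7&\text{other payments}&\text{the rest of }a(r)&q(r)
\end{array}
\]
We first check that every set of groups has total rate at most its highest top level. All groups together have rate at most $R_k+u_j+\rho(r)=q(r)$. Group 1 has rate at most $p_k$, because $\mu\le\pi$. By \eqref{supply},
\begin{equation}\label{low}
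\ell(r)-a(r)+b_\lo\le f(r),\quad\text{with equality if }a(r)>0 .
\end{equation}

If $r$ is cross-dominated, call groups 1, 2 and 4 the \emph{floor groups}. Their total rate is the left side of \eqref{low}, and groups 2 and 4 have top level $f(r)$.

If $r$ is direct-dominated, the floor groups are 1, 3 and 4. Their total rate is again the left side of \eqref{low}, unless $R_k+\mu<u_k$. In that case $a(r)=0$ and $\mu=b_\lo$, and the total is $u_j\le f(r)$. Groups 3 and 4 together have rate at most $c_j$. This is clear if $\mu=b_\lo$. Otherwise $\mu=\pi$ and $a(r)=0$, so \eqref{low} reads $p_k+u_j+b_\lo-\mu\le e_k$, which forces $e_k=c_j$.

In both cases, adding group 6 to the floor groups gives at most $\max(f(r),\nu(r))$, and group 6 is empty unless $\nu(r)>f(r)$. All remaining groups have top level $q(r)$. This completes the check.

Some groups are spread over several levels. By Steps 3 and 4, a group of rate $w$ has rate at most $(w-\Delta)^+$ in slots that lie $\Delta$ or more below its top level. Fix $\sigma\ge0$, and let $\sigma^*$ be the highest top level among the groups that have a slot of level at most $\sigma$. The slots of level at most $\sigma$ then have total rate at most
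\[
\sigma^*-(\sigma^*-\sigma)^+\le\sigma .
\]
This proves \eqref{pack} when the base is $0$.

If $a(r)>0$, the floor groups have levels at most $f(r)$ and total rate exactly $f(r)$. So they are precisely the lower slots, and the upper slots of level at most $\sigma$ have total rate at most $\sigma-f(r)$. This proves \eqref{pack} for the upper slots.

Finally, two slots at $r$ belong to the same class only for a merged host, and then $a(r)>0$. The input of that host comes from $B(r)$ and takes a lower slot. Its addend is a payment and takes an upper slot. This completes the proof of Lemma~\ref{lem:levels}.

\begin{thebibliography}{99}
\bibitem{Sha56} C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, 1956.
\bibitem{SuhTse} C.~Suh and D.~Tse, ``Feedback capacity of the Gaussian interference channel to within 2 bits,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.
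\bibitem{VSA} A.~Vahid, C.~Suh, and A.~S. Avestimehr, ``Interference channels with rate-limited feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~5, 2012; arXiv:1103.5426.
\bibitem{Sha61} C.~E. Shannon, ``Two-way communication channels,'' in \emph{Proc. 4th Berkeley Symp. Math. Statist. Probab.}, 1961.
\bibitem{ADT} A.~S. Avestimehr, S.~Diggavi, and D.~Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.
\bibitem{ETW} R.~Etkin, D.~Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.
\bibitem{Sahai} A.~Sahai, V.~Aggarwal, M.~Yuksel, and A.~Sabharwal, ``On channel output feedback in deterministic interference channels,'' in \emph{Proc. IEEE ITW}, 2009.
\bibitem{SWT} C.~Suh, I.-H. Wang, and D.~Tse, ``Two-way interference channels,'' in \emph{Proc. IEEE ISIT}, 2012; arXiv:1202.5014.
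\bibitem{CD} Z.~Cheng and N.~Devroye, ``Two-way networks: When adaptation is useless,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~3, 2014; arXiv:1206.6145.
\bibitem{SCT} C.~Suh, J.~Cho, and D.~Tse, ``Two-way interference channel capacity: How to have the cake and eat it too,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~6, 2018; arXiv:1709.00675.
\bibitem{WangTse} I.-H. Wang and D.~Tse, ``Interference mitigation through limited transmitter cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.
\bibitem{NG} B.~Nazer and M.~Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011.
\bibitem{Loe} H.-A. Loeliger, ``Averaging bounds for lattices and linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~6, 1997.
\bibitem{HW} A.~P. Hekstra and F.~M.~J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.
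\bibitem{Mau} U.~M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.
\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~4, 1993.
\bibitem{TT} E.~Telatar and D.~Tse, ``Bounds on the capacity region of a class of interference channels,'' in \emph{Proc. IEEE ISIT}, 2007.
\bibitem{HK} T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, 1981.
\bibitem{CMGE} H.-F. Chong, M.~Motani, H.~K. Garg, and H.~El~Gamal, ``On the Han--Kobayashi region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~7, 2008.
\end{thebibliography}

\end{document}
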